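# A proof of the temperature inversion in one dimensional Φ⁴ chains with colliding particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Bhattacharyya and Patra indicate that when the particles of a Φ⁴ chain can collide, the thermal conductivity first falls and then rises with the temperature $T$. We prove this inversion in linear response, for a Hamiltonian chain whose end velocities are refreshed by heat baths at rate $\gamma$. We show that (i) at high $T$ the conductance tends to its largest possible value $\gamma/4$, uniformly for lengths $N\le T^\alpha$, where $\alpha>0$ is absolute; (ii) with $\gamma=\sqrt T$ such chains reach a conductivity of at least $T^{1/2+\alpha}/(C\log T)$; (iii) at low $T$ the conductance decreases linearly from its harmonic value, for every $N$ if the repulsion is short-ranged, and for sufficiently weak repulsion otherwise; and (iv) without collisions the conductance is $O(T^{-1/2})$. The proofs need neither bulk noise nor a spectral gap.

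## I. INTRODUCTION

One-dimensional chains are the simplest systems in which the conductivity $\kappa$ of Fourier's law, $J=-\kappa\nabla T$, can be related to interparticle forces. In the Φ⁴ chain, $\kappa$ is observed to decrease with temperature [2]. Bhattacharyya and Patra [1] added a soft-sphere repulsion and simulated the resulting Φ⁴ᶜ chain with up to 512 particles. Its conductivity passes through a minimum near $T\approx0.55$ and later overtakes that of the Φ⁴ chain.

Why should the trend reverse? Savin and Kosevich [3] found a similar minimum in the Lennard-Jones chain, which they attributed to its being nearly harmonic when cold and nearly a hard-particle gas when hot. Gendelman and Savin [4] gave a kinetic description in which quasiparticles carry the individual velocities and are scattered by triple collisions. These arguments are numerical or heuristic, and we borrow their physical picture.

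Rigorous results concern other settings. The harmonic chain was solved by Rieder, Lebowitz and Lieb [5], and Lefevere and Schenkel [6] computed the first-order effect of quartic pinning. Bernardin and Olla [7] bounded $\kappa(T)$ for chains with noise at every site. For a Hamiltonian bulk, the quantitative estimates of Menegaki [8] and Lu [9] require anharmonic terms with a small bounded Hessian, which excludes both quartic pinning and collisions. Indeed, Hairer and Mattingly [10] showed that long Φ⁴ chains with Langevin baths have no spectral gap. We know of no earlier proof of an inversion for such chains.

We address three questions: (i) how far does the conductivity rise, (ii) does it really fall first, and (iii) are collisions responsible for the rise? Section II defines the chains and Section III develops the method. Section IV states and proves the results, and Section V discusses their scope.

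## II. THE Φ⁴ AND Φ⁴ᶜ CHAINS

Take $N\ge2$, $c>0$ and fixed ends $x_0=0$, $x_{N+1}=N+1$. The Hamiltonian is
$$
H=\sum_{i=1}^N\Big[\frac{p_i^2}{2}+\frac c4(x_i-i)^4\Big]+\sum_{i=0}^NV(x_{i+1}-x_i),\qquad V(r)=\tfrac12(r-1)^2+W(r).
$$
The Φ⁴ chain has $W=0$. The Φ⁴ᶜ chain has $W=ar^{-6}$ with $a>0$, and lives on $0<x_1<\dots<x_N<N+1$. (This term is printed with a minus sign in [1] but described as repulsive. We use the repulsive sign.)

More generally, we call the chain Φ⁴ᶜ whenever $W$ is smooth and convex on $(0,\infty)$ and $W-ar^{-6}$ is bounded together with its first two derivatives. We call $W$ *short-ranged* if it also vanishes near $r=1$. An example is obtained by cutting off $W''=42ar^{-8}$ smoothly before $r=1/2$.

We replace the Nosé–Hoover thermostats of [1] by Andersen baths [11]. At independent Poisson times of rate $\gamma$, the momenta $p_1$ and $p_N$ are redrawn from Maxwell distributions at temperatures $T_H$ and $T_C$. All other motion is Hamiltonian.

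## III. METHODOLOGY

### A. Thermal conductivity computation

Let $\mu$ be the Gibbs measure at temperature $T$, with inner product $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|_p$. The Hamiltonian flow $S_t$ is complete and preserves $\mu$, so its generator $A$ is skew-adjoint. Put $v=p/\sqrt T$, let $\Pi_i$ average over $v_i$, and define
$$
D=(1-\Pi_1)+(1-\Pi_N),\qquad \|f\|_D^2=\langle f,Df\rangle,\qquad g=v_1^2-v_N^2 .
$$
Then $Dg=g$ and $\|g\|_D=\|g\|_2=2$. The equilibrium generator is $\mathcal L=A-\gamma D$.

Start from $\mu$ and set $T_{H,C}=T\pm\Delta T/2$. The mean of the power supplied by the hot bath and that removed by the cold bath is $J=\frac\gamma4\big(\Delta T-\mathbb E[p_1^2-p_N^2]\big)$. To first order in $\Delta T$, the forward equation acquires the source $\gamma\,\Delta T\,g/4T$. Hence
$$
\frac{J(t)}{\Delta T}=\frac\gamma4\Big(1-\frac\gamma4\int_0^t\langle g,e^{s\mathcal L}g\rangle\,ds\Big).
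$$
This is an open-system Green–Kubo formula (compare [12]). Its long-time Abel limit defines the conductance:
$$
G_N(T)=\frac\gamma{16}(4-\mathcal R),\qquad \mathcal R=\lim_{\lambda\downarrow0}\langle g,u_\lambda\rangle,\qquad(\lambda+D-\theta^{-1}A)u_\lambda=g. \tag{1}
$$
Here $\theta=\gamma$. We keep a separate symbol because $\theta$ changes when time is rescaled. As in [1], the conductivity is $\kappa_N=NG_N$.

Write $u=u_\lambda$, with $\lambda\le1$. Pairing (1) with $u$ gives $\lambda\|u\|_2^2+\|u\|_D^2=\langle g,u\rangle\le2\|u\|_D$. Therefore
$$
\begin{gathered}
\|u\|_D\le2,\qquad 0\le\langle g,u\rangle\le4,\qquad\lambda\|u\|_2^2\le1,\\
\|Au\|_2\le6\theta,\qquad\|u-g\|_D^2\le4-\langle g,u\rangle .
\end{gathered}\tag{2}
$$
In particular $0\le G_N\le\gamma/4$. The reflection $x_i\mapsto N+1-x_{N+1-i}$, $p_i\mapsto-p_{N+1-i}$ preserves the dynamics and reverses $g$, so $u$ is odd under it.

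We have no bound on $\|u\|_2$ as $\lambda\to0$. We therefore truncate, as is done for elliptic equations with rough data [13]. Let $\bar u=\max(-M,\min(u,M))$ and $P_M=\mu(|u|>M)$. Then
$$
|\langle f,D(u-\bar u)\rangle|+\theta^{-1}|\langle f,A(u-\bar u)\rangle|\le C\|f\|_4P_M^{1/4}. \tag{3}
$$
To see this, note that $A(u-\bar u)=1_{|u|>M}Au$. When $v_1$ or $v_N$ is redrawn, the increment of $u-\bar u$ is bounded by that of $u$, whose $L^2$ norm is at most $2\sqrt2$. It also vanishes outside an event of probability $2P_M$. Hölder's inequality now gives (3).

### B. Check for convergence

**Lemma 1.** *For both chains, the limit in (1) exists and is continuous in $T$.*

*Proof.* At every phase point $z$, the vectors $e_t=(\mathrm dS_t(z))^{-1}\partial_{p_1}$, $0\le t\le1$, span the tangent space. Otherwise, since the flow is symplectic, a nonzero solution of the linearized equations would have $\delta x_1\equiv0$. The Hessian of the potential is tridiagonal with nonzero off-diagonal entries, so this forces $\delta x_2\equiv\dots\equiv\delta x_N\equiv0$.

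We claim that $P_M\to0$ as $M\to\infty$, uniformly in $\lambda$ and locally uniformly in $T$. If not, there is a sequence $h_j=\bar u/M$, with $M\to\infty$ and $T$ convergent, of odd functions bounded by 1 whose variances stay away from zero. By (2), $Ah_j$ and $(1-\Pi_1)h_j$ tend to zero in $L^2$. Thus $h_j\circ\Gamma-h_j\to0$ in $L^1_{\rm loc}$ for any composition $\Gamma$ of flow maps and translations of $p_1$.

Fix $z$ and a basis $e_{t_1},\dots,e_{t_{2N}}$. Let $\Gamma_s$ be the composition of the maps "flow for time $t_i$, add $s_i$ to $p_1$, flow back". There is a neighbourhood $U$ of $z$ such that, for each $z'\in U$, the map $s\mapsto\Gamma_s(z')$ takes a small cube diffeomorphically onto a set containing $U$. Integrating over $s$ gives $\int_U\int_U|h_j(z')-h_j(z'')|\to0$. Phase space is connected, so the variances tend to zero. This contradiction proves the claim.

Now let $w=u_\lambda-u_{\lambda'}$ and let $\bar w$ be its truncation. By (2), $\|(D-\theta^{-1}A)w\|_2\le\sqrt\lambda+\sqrt{\lambda'}$. We have $\langle\bar w,Aw\rangle=0$, and truncation is monotone and 1-Lipschitz. Hence
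$$
\|\bar w\|_D^2\le\langle\bar w,Dw\rangle\le M(\sqrt\lambda+\sqrt{\lambda'}).
$$
As in (3), it follows that
$$
|\langle g,w\rangle|\le2\big[M(\sqrt\lambda+\sqrt{\lambda'})\big]^{1/2}+C\mu(|w|>M)^{1/4}.
$$
So $\langle g,u_\lambda\rangle$ converges, locally uniformly in $T$. For fixed $\lambda$ it is continuous in $T$, because the law of the process on a bounded time interval is continuous in total variation. ∎

### C. Monitoring of large values

A *move at time $t$* consists of flowing for time $t$, replacing $v_1$ by a fresh standard Gaussian $\omega$, and flowing back. Moves preserve $\mu$. Apply $n$ moves at times in $[0,\tau]$ chosen independently of the state, and let $\mathcal P(z,\cdot)$ be the law of the result when the initial state is $z$.

**Lemma 2.** *Suppose that $\|\mathcal P(z,\cdot)-\mu\|_{TV}\le1/4$ outside a set of $\mu$-measure $\eta_0$. Then, for all $\lambda\le1$,*
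$$
P_M\le P_M^*:=2\eta_0+8n^2(12\theta\tau+3)^2/M^2 . \tag{4}
$$
*For every $f\in L^4$ in the domain of $A$,*
$$
|\mathcal R-\langle g,f\rangle|\le C(1+\|f\|_4)(P_M^*)^{1/4}+M\|(D+\theta^{-1}A)f-g\|_1 . \tag{5}
$$

*Proof.* By (2), each move changes $u$ by at most $12\theta\tau+3$ in $L^2$. Since $u$ is odd, $\mu(u\le0)\ge1/2$. From any non-exceptional point with $u>M$, the moves therefore reach $\{u\le0\}$ with probability at least $1/4$. Chebyshev's inequality and symmetry give (4).

Put $e=(D+\theta^{-1}A)f-g$. Then
$$
\langle g,\bar u\rangle=\langle f,(D-\theta^{-1}A)\bar u\rangle-\langle e,\bar u\rangle .
$$
Use (3) to replace $\bar u$ by $u$ in the first two pairings. Then use (1), and note that $\lambda\langle f,u\rangle\to0$ by (2). ∎

The next lemma transfers the hypothesis of Lemma 2 from a solvable system to ours. A related change of Gaussian variables is used in [9].

**Lemma 3.** *Let $\omega$ be standard Gaussian in $\mathbb R^n$, let $F_0,F_1:\mathbb R^n\to\mathbb R^d$, and let $\Omega\subset\{|\omega|\le L\}$ with $L\ge1$. Suppose that on the ball of radius $\rho$ about each point of $\Omega$, the map $F_0$ is affine, $\mathrm dF_0$ has a right inverse of norm at most $R$, and $\|F_1-F_0\|_{C^1}\le\epsilon$. If $R\epsilon<\rho/2$ and $(n+L)R\epsilon\le1/2$, the laws of $F_0(\omega)$ and $F_1(\omega)$ differ in total variation by at most*
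$$
\mathbb P(\omega\notin\Omega)+C(n+L)R\epsilon .
$$

*Proof.* Let $h=\mathrm{id}+(\mathrm dF_0)^+(F_1-F_0)$, where $+$ denotes the Moore–Penrose inverse. Then $F_1=F_0\circ h$ on $\Omega$. Two points of $\Omega$ with the same image under $h$ lie in one of the balls, where $h-\mathrm{id}$ is $R\epsilon$-Lipschitz. So $h$ is injective on $\Omega$.

Its Jacobian is at least $(1-R\epsilon)^n$, and it changes the Gaussian density by a factor of at most $e^{2LR\epsilon}$. Thus, for every measurable $U$,
$$
\mathbb P(\omega\in\Omega,\ F_1\in U)\le e^{2(n+L)R\epsilon}\,\mathbb P(F_0\in U).\qquad∎
$$

## IV. RESULTS

Put $k=V''(1)$ and $\nu=k/\gamma^2$. Define $\xi>0$ by $2\cosh\xi=2+\nu$, and set $\varphi_j=\sinh((N-j)\xi)/\sinh(N\xi)$.

**Theorem.** *There is an absolute constant $\alpha>0$ for which (i)–(iii) hold in every Φ⁴ᶜ chain.*

*(i) For fixed $\gamma$ there is $C=C(V,c,\gamma)$ such that, for $T\ge C$ and $2\le N\le T^\alpha$,*
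$$
\frac\gamma4(1-CT^{-\alpha})\le G_N(T)\le\frac\gamma4 .
$$

*(ii) With $\gamma=\sqrt T$ there is $C=C(V,c)$ such that, for $T\ge C$ and $3\le N\le T^\alpha$,*
$$
\kappa_N(T)\ge\frac{N\sqrt T}{C\log T}.
$$

*(iii) For fixed $N$ and $\gamma$, as $T\to0$,*
$$
G_N(T)=G_N^0-\beta_NT+O(T^2),\qquad G_N^0=\frac\gamma2\,\frac{\nu\varphi_1}{1+\nu\varphi_1}<\frac\gamma4 .
$$
*If $W$ is short-ranged, then $\beta_N>0$ for all $N,c,\gamma$. If $W=ar^{-6}$, then $\beta_N>0$ for $a$ below some $a_0(N,c,\gamma)>0$.*

*(iv) In the Φ⁴ chain, $G_N(T)\le2/(\gamma\sqrt{cT})$ for all $N$ and $T$.*

**Corollary (inversion).** *Whenever $\beta_N>0$, the Φ⁴ᶜ conductivity attains its global minimum at some $T_*\in(0,\infty)$, and*
$$
\kappa_N(T_*)<\kappa_N(0^+)<\kappa_N(\infty)=N\gamma/4 .
$$

The corollary follows at once from (i), (iii) and Lemma 1. We now prove the theorem, beginning with (iv).

### A. Thermal conductivity without collisions

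Let $q_i=x_i-i$. Integration by parts gives
$$
c\,\mathbb Eq_i^4+\mathbb E\,q_i(2q_i-q_{i-1}-q_{i+1})=T .
$$
At the site maximizing $\mathbb Eq_i^2$, the second term is nonnegative. Hence $\mathbb Eq_i^2\le\sqrt{T/c}$ for all $i$.

Let $E_i=p_i^2/2+q_i^2/2+cq_i^4/4$ and $\psi=2(E_1-E_N)/T$. Then $D\psi=g$, $\langle\psi,g\rangle=4$, and
$$
h:=A\psi=\frac2T\big[p_1(q_2-q_1)-p_N(q_{N-1}-q_N)\big].
$$
This function satisfies $Dh=h$, $\langle h,g\rangle=0$ and $\|h\|_2^2\le32/\sqrt{cT}$. Pairing (1) with $\psi$ and using (2), we obtain
$$
4-\mathcal R=\gamma^{-1}\lim\langle h,u-g\rangle\le\gamma^{-1}\|h\|_2\sqrt{4-\mathcal R}.
$$
Thus $G_N\le\|h\|_2^2/(16\gamma)$, which proves (iv).

### B. Comparison with the hard-point gas

Rescale lengths so that the box is $[0,\pi]$, and rescale time so that $\dot x=v$. Then $\theta=\gamma(N+1)/(\pi\sqrt T)$, and the potential divided by $T$ is
$$
\sum_{i=0}^N\Big(\frac{\delta}{x_{i+1}-x_i}\Big)^6+\Psi,\qquad\delta=\frac{\pi(a/T)^{1/6}}{N+1},\qquad\|\Psi\|_{C^2}\le \frac{CN^5}T .
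$$
Put $\eta=T^{-8\alpha}$, so that $N\le\eta^{-1/8}$, and put $\sigma=\eta^{1100}$. We take $T$ large. Constants in exponents are absolute, and no constant depends on $N$ or $T$. By choosing $\alpha$ small we can make $\delta$ smaller than any prescribed power of $\sigma$.

Let $S_t^0$ be the flow of equal hard points in the box. Its invariant measure $\mu_0$ has uniform ordered positions and Gaussian velocities. The potential above is at least $-\delta^6\sigma^{-C}$ everywhere, and at most $\delta^6\sigma^{-C}$ when all gaps exceed $\sigma$. Consequently
$$
d\mu/d\mu_0\le1+CN^2\sigma . \tag{6}
$$

Hard points merely exchange velocities [14]. We may thus describe them by $N$ free *carriers* $(y_j,w_j)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, with $y_j$ represented in $(-\pi,\pi]$. The particles are recovered by sorting the pairs $(|y_j|,w_j\operatorname{sgn}y_j)$. Independent uniform $y_j$ and standard Gaussian $w_j$ give $\mu_0$.

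Consider a sequence of flights, forward or backward in time, some separated by replacements of $v_1$ with numbers $\omega_j$. Suppose that the number of flights and their total duration are at most $\sigma^{-1/24}$. Call the hard orbit *regular* if:

- all speeds are at most $\sigma^{-1/2}$;
- all gaps exceed $\sigma$ at both ends of each flight;
- at most one gap is $\le\sigma$ at any time, and such a gap changes at speed at least $\sigma$.

Convergence of steep potentials to billiards along regular orbits is known [15]. We need a version with polynomial dependence on all parameters.

**Lemma 4.** *(a) If $z\sim\mu_0$ and $\omega$ is standard Gaussian, the orbit is irregular with probability at most $\sigma^{1/4}$.*

*(b) There is an absolute $C_0$ such that the following holds if $\delta\le\sigma^{C_0}$. On the ball of radius $\sigma^{C_0}$ about the data $(z,\omega)$ of a regular orbit, the hard end state is affine, and the soft end state differs from it by at most $\delta\sigma^{-C_0}$ in $C^1$.*

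*Proof.* (a) Every flight starts from $\mu_0$. A large speed, a small gap at an endpoint, or a value of $|w_j\pm w_l|$ or $|w_j|$ below $\sigma$ has probability at most $CN^2\sigma$ per flight.

If two gaps are simultaneously $\le\sigma$, both are $\le3\sigma$ at some point of a time grid of spacing $\sigma^{3/2}$. This has probability at most $CN^4\sigma^2$ per grid point. The total is at most $C\sigma^{-1/24}N^4\sigma^{1/2}\le\sigma^{1/4}$.

(b) Cut the flights at the times when a gap of the reference orbit equals $\sigma$. This gives free steps, collision steps and replacements. A collision step lasts between $\sigma^{3/2}$ and 2, so there are at most $\sigma^{-3}$ steps. We compare the two dynamics on the ball of radius $\sigma^4$ about the start of each step. There the hard step is affine.

Replacements agree exactly. In a free step, the force and its derivative are $O(\delta^6\sigma^{-C})$. Integrating the equations of motion and their linearization gives a $C^1$ error of the same form.

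In a collision step, choose orthonormal coordinates in which the short gap is $r$ or $\sqrt2\,r$. Its Hamiltonian is $\dot r^2/2+(\delta'/r)^6$, with $\delta'=\delta$ or $\delta/\sqrt2$. The remaining potential has $C^2$ norm $O(\delta^6\sigma^{-C})$.

Let $\hat r(s)$ be the even, nonconstant solution of $\hat r'^2+2\hat r^{-6}=1$. It satisfies
$$
\hat r=|s|+O(1),\qquad\hat r'=\operatorname{sgn}s+O(s^{-6}),\qquad\hat r''=6\hat r^{-7}=O((1+|s|)^{-7}).
$$
Introduce $(y,w)\in\mathbb R\times(0,\infty)$ by
$$
r=\delta'w^{-1/3}\hat r(s),\qquad\dot r=w\,\hat r'(s),\qquad s=w^{1/3}y/\delta' .
$$
These coordinates are canonical, since $y/w$ and $w^2/2$ are the time and energy of the isolated collision. That collision becomes free motion, $\dot y=w$.

For $\sigma/4\le w\le4\sigma^{-1/2}$, differentiation shows that:

- $r=|y|+O(\delta\sigma^{-C})$;
- the first derivatives of $r$ are $O(1)$, and its second derivatives are $O(\delta^{-1}\sigma^{-C})$;
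- for $|y|\ge\sigma/4$, $(r,\dot r)$ is within $\delta\sigma^{-C}$ of $(|y|,w\operatorname{sgn}y)$ in $C^1$.

In the new coordinates the remaining potential therefore has $C^2$ norm $O(\delta^5\sigma^{-C})$, and the flow is that close to free motion in $C^1$. The hard step is exactly free motion with $(r,\dot r)=(|y|,w\operatorname{sgn}y)$. Changing coordinates at entry and exit gives a $C^1$ error $\epsilon=\delta\sigma^{-C}$ for the step.

Finally, regard $\omega$ as extra constant coordinates. Any product of consecutive hard-step derivatives has norm at most $\sigma^{-1}$. Indeed, carrier velocity perturbations are only retained or overwritten, and position perturbations grow linearly. Discrete variation of constants bounds the accumulated $C^0$ error by $\sigma^{-4}\epsilon$, which keeps the orbits inside the balls used above. It bounds the accumulated derivative error by $2\sigma^{-5}\epsilon$. ∎

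**Lemma 5.** *If $\theta\le N$ and $M=\eta^{-11}$, then (4) and (5) hold with $P_M^*\le C\eta$.*

*Proof.* Use $n=\lceil1/\eta\rceil$ moves at independent uniform times in $[0,\tau]$, with $\tau=\eta^{-8}$.

*One hard move.* A hard move changes only the carrier $j$ that is leftmost at time $t$. It gives that carrier a standard Gaussian velocity $w'$ and the position $y'=y_j+bt$, where $b=w_j-w'$.

Let $\chi_j(y)$ be the indicator that $|y_j|$ is smallest. Relative to uniform $y'$ and Gaussian $w'$, the outcome $(j,y',w')$ has density
$$
\rho_j=\frac{2\pi}{\tau|b|}\sum_{t\in\mathcal T}\chi_j(y+tw),\qquad\mathcal T=\{t\in[0,\tau]:bt\equiv y'-y_j \bmod 2\pi\}.
$$
Take $(y,w)$ and $(y',w')$ independent with these reference laws, and condition on $b$ and $y'-y_j$. Then $\mathcal T$ is a fixed progression of step $2\pi/|b|$, and $y$ is still uniform. The components of $w$ are independent Gaussians of variance at least $1/2$. Expanding in Fourier series gives
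$$
|\mathrm{Cov}(\chi_j(y+tw),\chi_j(y+t'w))|\le e^{-(t-t')^2/4}.
$$
The sum over $\mathcal T$ thus has mean $|\mathcal T|/N$ and variance at most $|\mathcal T|(1+|b|)$. It follows that
$$
\mathbb E\big[\,|\rho_j-1/N|\;\big|\;b\,\big]\le C\Big(\frac{1+|b|}{\tau|b|}\Big)^{1/2}.
$$
For $\tau|b|<2\pi$ this bound holds simply because $\mathbb E[\rho_j\mid b]=1/N$.

Averaging over $b$, one move is within $CN\tau^{-1/2}$, in mean total variation, of the operation "choose a carrier uniformly and redraw it completely".

*Many hard moves.* Both operations preserve the carrier measure, so their path laws over $n$ steps differ by at most $CnN\tau^{-1/2}\le C\eta$. Under uniform choice, every carrier is redrawn at least twice except with probability $N(1+2n/N)e^{-n/N}\le\eta$.

Hence the hard end state is within $C\eta$ of $\mu_0$ in mean total variation, conditionally on $z$. Also, except with probability $C\eta$, the orbit is regular, every carrier is changed at least twice, and the times are pairwise at least 1 apart.

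*Transfer to the soft chain.* Fix $z$ and the times, and let $\Omega$ be the set of $\omega$ for which these three properties hold. If a carrier was last changed at times $t'$ and $t$, the derivative of its final $(y,w)$ with respect to those two velocities is, up to signs,
$$
\begin{pmatrix}t-t'&-t\\0&1\end{pmatrix}.
$$
So the hard end state, as a function of $\omega$, has a derivative with a right inverse of norm at most $C\tau$.

Apply Lemma 3 with $L=R=\sigma^{-1}$, $\rho=\sigma^{C_0}$ and $\epsilon=\delta\sigma^{-C_0}$, taking $\delta\le\sigma^{2C_0+4}$. Average over $z$ and the times, and use (6). This gives
$$
\int\|\mathcal P(z,\cdot)-\mu\|_{TV}\,d\mu(z)\le C\eta .
$$
By Markov's inequality, Lemma 2 applies with $\eta_0=C\eta$. Finally, $n(12\theta\tau+3)\le C\eta^{-10}$. ∎

### C. Thermal conductivity at high temperature

Suppose that $\|F\|_{L^2(\mu_0)}\le CN$, and that $|\nabla F|\le\sigma^{-C}$ where the gaps exceed $\sigma/2$ and the speeds are at most $2\sigma^{-1/2}$. Lemma 4, (6) and the Cauchy–Schwarz inequality give
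$$
\|F\circ S_t-F\circ S_t^0\|_1\le CN\sigma^{1/8},\qquad 0\le t\le\sigma^{-1/24}. \tag{7}
$$

**Proof of (i).** In carrier variables, $g=\sum_jw_j^2\psi_j(y)$, where $\psi_j$ is the indicator of being leftmost minus that of being rightmost. Each $\psi_j$ has mean zero. Since $|\mathbb E\,w_j^4e^{i\ell\cdot w}|\le Ce^{-|\ell|^2/4}$ for $\ell\in\mathbb R^N$, Fourier expansion bounds the autocorrelation of each summand at lag $t$ by $Ce^{-t^2/4}$.

The hard time average of $g$ over $[0,\tau']$ therefore has $L^2(\mu_0)$ norm at most $CN/\sqrt{\tau'}$. Take $\tau'=\eta^{-26}$. By (7), the soft time average $g_{\rm av}$ satisfies $\|g_{\rm av}\|_1\le C\eta^{12}$. Now set
$$
f=-\theta\int_0^{\tau'}(1-t/\tau')\,g\circ S_t\,dt .
$$
Then $\|f\|_4\le C\theta\tau'$ and $(D+\theta^{-1}A)f-g=Df-g_{\rm av}$. For $\alpha$ small we have $\theta\le\eta^{38}$. Lemma 5 and (5) yield $\mathcal R\le C\eta^{1/4}$, which proves (i). ∎

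**Proof of (ii).** Here $\theta=(N+1)/\pi\le N$. We use a weighted heat flux,
$$
f=\sum_im_i(v_i^3-3v_i),\qquad m_1=\frac{x_1}{x_2},\qquad m_N=\frac{\pi-x_N}{\pi-x_{N-1}},
$$
with $m_i=1$ otherwise. We have $\|f\|_D\le C$ and $\|f\|_4\le CN$. The weights make $f$ continuous through every hard collision, including those at the walls.

Its derivative along $S_t^0$ is $h=h_L+h_R$, where
$$
h_L=(v_1^3-3v_1)\Big(\frac{v_1}{x_2}-\frac{x_1v_2}{x_2^2}\Big)
$$
and $h_R$ is the corresponding term at the right end. Let $\varepsilon=\eta^{13}$. Form $h^\varepsilon$ by setting $h_L=0$ when $x_2\le\varepsilon$, and likewise on the right.

Under $\mu_0$, the variable $x_2$ has density at most $N^2x_2$ and mean $2\pi/(N+1)$. Also $\Pi_1h_L=0$ and $\mathbb E[(v^3-3v)v^3]=6$. With (6), these facts give
$$
\begin{gathered}
Dh^\varepsilon=h^\varepsilon,\qquad\langle h^\varepsilon,g\rangle\ge N/C,\\
\|h^\varepsilon\|_2\le CN\sqrt{\log T},\qquad\|h-h^\varepsilon\|_{L^1(\mu_0)}\le CN^2\varepsilon .
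\end{gathered}\tag{8}
$$

We next bound the change in $h^\varepsilon$ over a short time $t$. Exclude the states in which a speed exceeds $t^{-1/4}$, a gap is below $2t^{1/2}$, or $x_2$ or $\pi-x_{N-1}$ is within $t^{1/2}$ of $\varepsilon$. These have probability at most $CN^2t^{1/2}$. From any other state, no collision or crossing of the cutoff occurs within time $t$. Therefore
$$
\|h^\varepsilon\circ S_t^0-h^\varepsilon\|_1\le C(\varepsilon^{-2}t+N\varepsilon^{-1}t^{1/4}).
$$

Take $s=\eta^{110}$ and $\tilde f=s^{-1}\int_0^sf\circ S_t\,dt$, so that $A\tilde f=(f\circ S_s-f)/s$. The hard version of this quotient is the average of $h\circ S_t^0$ over $[0,s]$. Combining (7), (8) and the last estimate, we find
$$
\|A\tilde f-h^\varepsilon\|_1\le C\eta^{12}. \tag{9}
$$
By (7), also $\|\tilde f-f\|_1\le C\eta^{100}$. Interpolation with $L^4$ then gives $\|\tilde f\|_D\le C$.

Pairing (1) with $\tilde f$ gives $\langle A\tilde f,u\rangle=\theta\langle\tilde f,D(g-u)\rangle+o(1)$ as $\lambda\to0$. Take $M=\eta^{-11}$. By (2), (3), (9) and Lemma 5,
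$$
\limsup_{\lambda\to0}\langle h^\varepsilon,\bar u\rangle\le CN\big(\sqrt{4-\mathcal R}+\eta^{1/8}\big).
$$
On the other hand, $\|\bar u\|_D\le\|u\|_D$ and (3) give $\|\bar u-g\|_D^2\le4-\langle g,u\rangle+C\eta^{1/4}$. So (8) implies
$$
\liminf_{\lambda\to0}\langle h^\varepsilon,\bar u\rangle\ge N/C-CN\sqrt{\log T}\,\big(4-\mathcal R+C\eta^{1/4}\big)^{1/2}.
$$
For large $T$, these two bounds force $4-\mathcal R\ge1/(C\log T)$. This proves (ii). ∎

### D. Normal modes and low temperature

Constants may now depend on $N$. Return to the original time unit and write $x_i=i+\sqrt T\,q_i$. Let $K$ be the matrix with $2k$ on the diagonal and $-k$ next to it. Use the norm $|z|^2=q\cdot Kq+|v|^2$. As $T\to0$, $\mu$ tends in total variation to the standard Gaussian for this norm, whose expectation we denote by $\langle\cdot\rangle_0$.

**Control of large values.** A harmonic move redraws the component of $z$ along the unit vector $e_t$. By the first step of Lemma 1, we can choose $2N$ times for which these vectors span. The product $Q$ of the projections onto their orthogonal complements then has $\|Q\|<1$.

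After $m$ repetitions of these moves, the state is $Q^mz+\Xi\omega$. Invariance of the Gaussian gives $\Xi\Xi^{\mathsf T}=I-Q^m(Q^m)^{\mathsf T}$. Take $L=\log(1/T)$ and $m=\lceil C\log L\rceil$. Uniformly for $|z|\le L$, the law of this state tends to the standard Gaussian, and $\Xi$ has a right inverse of norm at most 2.

On $|z|\le3L$, the anharmonic force and its derivative are $O(\sqrt T L^2)$. For $|z|,|\omega|\le L+1$, Gronwall's inequality shows that the true and harmonic end states differ by $\sqrt T L^{O(1)}$ in $C^1$. Lemma 3 therefore gives $\|\mathcal P(z,\cdot)-\mu\|_{TV}\le1/4$ for all $|z|\le L$, once $T$ is small.

Since $V''\ge1$, we have $\mu(|z|>L)\le Ce^{-L^2/C}\le T^{10}$. Hence Lemma 2 applies with $M=T^{-5}$ and $P_M^*\le T^8$.

**The expansion.** Taylor expansion of the force gives $A\sim\sum_jT^{j/2}A_j$, where $A_0$ is the harmonic generator. The operator $D+\gamma^{-1}A_0$ preserves the space of reflection-odd polynomials of degree at most $d$, for each $d$.

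It is invertible on that space. A kernel element is independent of $v_1$ and invariant under the harmonic flow. It is therefore invariant under translation along every $e_t$, hence constant, hence zero. We can thus solve
$$
(D+\gamma^{-1}A_0)f_0=g,\qquad(D+\gamma^{-1}A_0)f_j=-\gamma^{-1}\sum_{i=1}^jA_if_{j-i}.
$$
The residual of $f=\sum_{j\le13}T^{j/2}f_j$ is $O(T^7)$ in $L^1(\mu)$. This follows from Taylor's theorem where all gaps exceed $1/2$. The remaining region contributes $O(e^{-1/(CT)})$, including the singular force.

By (5), $\mathcal R=\langle g,f\rangle+O(T^2)$. Expand this integral by Laplace's method. Odd powers of $\sqrt T$ vanish by parity in $z$, so
$$
\mathcal R=\mathcal R_0+\mathcal R_1T+O(T^2).
$$
The coefficient $\mathcal R_1$ depends continuously on $(V'',V''',V'''')(1)$.

**The harmonic term.** The quadratic polynomial $f_0$ has mean zero and is determined by
$$
X=\langle qq^{\mathsf T}f_0\rangle_0,\qquad Z=\langle qv^{\mathsf T}f_0\rangle_0,\qquad Y=\langle vv^{\mathsf T}f_0\rangle_0 .
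$$
Let $B=\mathrm{diag}(1,0,\dots,0,1)$ and $E=\mathrm{diag}(1,0,\dots,0,-1)$. Testing the equation for $f_0$ against quadratic monomials gives
$$
Z^{\mathsf T}=-Z,\qquad Y=XK+\gamma ZB,\qquad
(ZK-KZ)_{ij}=\begin{cases}\gamma(B_{ii}+B_{jj})Y_{ij},&i\ne j,\\ \gamma B_{ii}Y_{ii}-2\gamma E_{ii},&i=j.\end{cases}
$$
The ansatz of [5] solves these equations. With $\zeta=2/[\gamma(1+\nu\varphi_1)]$,
$$
Z_{ij}=\zeta\operatorname{sgn}(j-i)\varphi_{|j-i|},\qquad X_{ij}=\frac{\gamma\zeta}k\varphi_{i+j-1},\qquad Y_{ij}=\gamma\zeta(E_{ij}-\nu\varphi_{i+j-1}).
$$
Substitution uses only $\varphi_0=1$, $\varphi_{2N-j}=-\varphi_j$ and $\varphi_{j-1}+\varphi_{j+1}=(2+\nu)\varphi_j$.

Thus $\mathcal R_0=Y_{11}-Y_{NN}=4(1-\nu\varphi_1)/(1+\nu\varphi_1)$, which gives the stated $G_N^0$. Since $1=(2+\nu)\varphi_1-\varphi_2>\nu\varphi_1$, we have $G_N^0<\gamma/4$.

**The slope.** Suppose first that $V'''(1)=V''''(1)=0$. Then $f_1=0$ and $A_2=-c\sum_iq_i^3\partial_{v_i}$. The pairing $\langle g,f_0\rangle$ involves only the velocity part of $f_0$, so it does not depend on $T$.

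Let $u_0(q,v)=f_0(q,-v)$, which solves $(D-\gamma^{-1}A_0)u_0=g$. Put $l=\nabla_vf_0=Yv-ZKq$, and note that $\langle q_il_i\rangle_0=0$. Wick's theorem gives
$$
\mathcal R_1=\langle gf_2\rangle_0=\frac c\gamma\sum_i\langle u_0q_i^3l_i\rangle_0=\frac{3c}\gamma\sum_i(K^{-1})_{ii}\langle u_0q_il_i\rangle_0 .
$$
Using $KX=Y+\gamma BZ$, we find
$$
\langle u_0q_il_i\rangle_0=-(ZKX)_{ii}-(ZY)_{ii}=\gamma(Z_{i1}^2+Z_{iN}^2)-2(ZY)_{ii}.
$$
Insert $(K^{-1})_{ii}=i(N+1-i)/[k(N+1)]$. In the sum involving $ZY$, combine the pairs $(i,j)$ and $(j,i)$, and put $d=|j-i|$ and $s=i+j-1$. The result is
$$
\beta_N=\frac{\gamma\mathcal R_1}{16}=\frac{3c\gamma\zeta^2}{8k(N+1)}\,\Sigma,
$$
$$
\Sigma=\sum_{d=1}^{N-1}\Big[(d+1)(N-d)\varphi_d^2-2\nu d\,\varphi_d\sum_{\substack{s=d+1,d+3,\dots\\ s<N}}(N-s)\varphi_s\Big].
$$

It remains to show that $\Sigma>0$. Telescoping the hyperbolic sines bounds the inner sum by $(N-d)\varphi_d/(2\sinh\xi)$. Since $\nu/\sinh\xi=2\tanh(\xi/2)$,
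$$
\Sigma\ge\sum_{d=1}^{N-1}(N-d)\varphi_d^2\,c_d,\qquad c_d=1+d\big(1-2\tanh(\xi/2)\big).
$$
Let $r=e^{-\xi}$. The sequence $c_d$ starts positive and changes sign at most once. Moreover,
$$
\sum_{d\ge1}r^{2d}c_d=\frac{r^2}{(1-r^2)^2}\Big(\frac{4r}{1+r}-r^2\Big)>0 .
$$
Every partial sum of this series is therefore positive. The weights $(N-d)\varphi_d^2r^{-2d}$ are positive and decreasing for $1\le d\le N-1$. Summation by parts gives $\Sigma>0$.

This settles the short-ranged case. For $W=ar^{-6}$, we have $(V'',V''',V'''')(1)=(1+42a,-336a,3024a)$. Continuity gives $\beta_N>0$ for small $a$, and completes the proof of (iii). ∎

## V. CONCLUSIONS & DISCUSSIONS

Two main observations of [1] are now theorems for Andersen baths: the Φ⁴ᶜ conductivity has an inversion, and at high temperature it exceeds the Φ⁴ conductivity. By (i) and (iv), the ratio of the two is at least a constant times $\sqrt T$, uniformly for $N\le T^\alpha$.

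The proofs also identify the mechanisms. The initial fall comes from the thermal stiffening of the quartic tethers. The rise comes from collisions, which pass velocities along the chain almost intact.

At fixed $\gamma$ the rise is eventually capped by the contacts, and part (ii) removes this cap. If Fourier's law holds in the form $\kappa_N(T)\le\kappa(T)$, uniformly in length and bath rate, then necessarily
$$
\kappa(T)\ge\frac{T^{1/2+\alpha}}{C\log T}.
$$
This growth is faster than the thermal velocity alone can explain. The heuristic estimate of [4], in which $\kappa$ is inversely proportional to the collision time, suggests the exponent $2/3$ for an $r^{-6}$ core.

The results have definite limits. They concern linear response, with $\Delta T\to0$ taken before the long-time limit. The exponent $\alpha$ is very small and has not been optimized. We have not computed $a_0$, so for the parameters of [1] the initial decrease is established for a cut-off repulsion but not certified for the uncut one. The value and uniqueness of $T_*$, and Fourier's law as $N\to\infty$ at fixed $T$, are not settled here.
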